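\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\tM}{\tilde M}
\newcommand{\vg}{\overset{\mathtt v}{\nabla}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\title[The X-ray transform of distributions in nonsmooth geometry]{The geodesic X-ray transform of integrable functions and distributions in nonsmooth geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the geodesic X-ray transform of a simple $C^2$ metric is injective on $L^1$, on finite measures, and on distributions of order less than one, in every dimension $n\ge2$. Injectivity also holds for simple $C^{1,1}$ metrics whose second derivatives have small oscillation on average along geodesics. This allows the curvature to jump across strictly convex interfaces. The proof rests on an $L^1$ regularity theorem for the transport equation and does not use the normal operator.
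\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and related work}

Let $(M,g)$ be a compact nontrapping Riemannian manifold with strictly convex boundary and dimension $n\ge2$. The \emph{geodesic X-ray transform} of a function $f$ is
\[
If(x,v)=\int_0^{\tau(x,v)}f(\gamma_{x,v}(t))\dd t,
\]
where $v$ is an inward unit vector at $x\in\partial M$ and $\tau(x,v)$ is the exit time of the geodesic $\gamma_{x,v}$. It is the linearization of travel time tomography within a conformal class. For smooth simple metrics, injectivity of $I$ goes back to Mukhometov \cite{Mu}; see \cite{PSU} for an account of the subject. For $n\ge3$ injectivity also follows from the existence of a strictly convex foliation \cite{UV}, but a simple manifold need not have one \cite{Am}. Recent results for tensor fields and for local data, again with smooth metrics, are in \cite{TT}.

We ask how rough $g$ and $f$ can be at the same time. Geodesics may branch if $g$ is less regular than $C^{1,1}$, so this is the natural limit for the metric. For the unknown one would like to admit all integrable functions, and also measures.

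Ilmavirta and Kykk\"anen \cite{IK} proved injectivity for simple $C^{1,1}$ metrics when $f$ is Lipschitz. The case $f\in L^2$ was treated by de Hoop and Ilmavirta \cite{dHI} for spherically symmetric $C^{1,1}$ metrics, and by Ilmavirta, Kykk\"anen and Lam \cite{IKL} for simple metrics of class $C^{n+8}$. The work closest to ours is that of Kirkkopelto, Manu and Salo \cite{KMS}. For simple metrics and $1<p<\infty$, they show that an $L^p$ function in the kernel of $I$ belongs to $W^{\ell,p}$ if $g\in C^{4+\ell,\alpha}$, and they deduce that $I$ is injective on $L^p$ if $g\in C^{5,\alpha}$.

Both \cite{IKL} and \cite{KMS} apply a first order parametrix to the normal operator $I^*I$. The kernel of this operator has two derivatives fewer than $g$. When $g\in C^2$ it is in general only continuous off the diagonal, so we take a different route.

\subsection{Main results}

If $M\subset\R^n$ is the closure of a bounded smooth domain, we write $D_x(M)=\{v:\gamma_{x,v}([0,1])\subset M\}$.

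\begin{definition}\label{def_simple}
Let $g$ be a $C^{1,1}$ Riemannian metric on $\R^n$, $n\ge 2$. We call $(M,g)$ simple if $\partial M$ is strictly convex, the maps $\exp_x:D_x(M)\to M$ are onto and bi-Lipschitz uniformly in $x\in M$, and the same holds for some $\tM$ whose interior contains $M$.
\end{definition}

For $g\in C^2$ this includes all manifolds that are simple in the sense of \cite{KMS}; see Lemma \ref{lem_examples}. We say that $\Lambda\ge2$ is an \emph{a priori bound} if
\[
\Lambda^{-1}\le g\le\Lambda,\qquad \|g\|_{C^{1,1}(\R^n)}\le\Lambda,\qquad \operatorname{diam}\tM\le\Lambda,\qquad \dist(M,\partial\tM)\ge\Lambda^{-1},
\]
and
\begin{equation}\label{eq_bilip}
|v-w|\le\Lambda|\exp_xv-\exp_xw|,\qquad x\in\tM,\quad v,w\in D_x(\tM).
\end{equation}
Norms and distances without a subscript are Euclidean. Such a bound exists after modifying $g$ away from $\tM$.

For $0<\sigma<1$ and a compact set $K$, let $\E_\sigma(K)$ be the space of distributions $f$ supported in $K$ with $|\langle f,\varphi\rangle|\le C_f\|\varphi\|_{C^\sigma}$. It contains the finite measures on $K$, and the elements of $W^{-s,p}$ supported in $K$ when $0\le s<\sigma$ and $1<p<\infty$. By mollification, $f\in\E_\sigma(K)$ can be paired with any function that is Lipschitz near $K$. Write $|g|=\det g$. For $f\in\E_\sigma(M)$, the statement $If=0$ means that
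\begin{equation}\label{eq_kernel}
\Big\langle f,\ |g(x)|^{1/2}\int_{S_xM}h(x,v)\dd S_x(v)\Big\rangle=0
\end{equation}
for every Lipschitz function $h$ that is defined and constant along geodesics in a neighborhood of $SM$. If $f\in L^1(M)$ and $If=0$ almost everywhere, then \eqref{eq_kernel} holds by Santal\'o's formula. That formula remains valid for $C^{1,1}$ metrics, since the geodesic flow is Lipschitz and preserves the Liouville measure.

\begin{theorem}\label{thm_main1}
Let $(M,g)$ be simple with $g\in C^2$, and let $0<\sigma<1$. If $f\in\E_\sigma(M)$ and $If=0$, then $f=0$. In particular, $I$ is injective on $L^p(M)$ for $1\le p\le\infty$ and on finite measures.
\end{theorem}

This contains both main theorems of \cite{KMS}. It lowers the regularity of the metric from $C^{5,\alpha}$ to $C^2$, and it reaches $p=1$ and beyond.

The second derivatives of $g$ do not need to be continuous. Let $\Gamma$ denote the Christoffel symbols, and set
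\[
\beta(x,r)=\frac1r\inf_{\ell\text{ linear}}\ \sup_{|a|\le r}|\Gamma(x+a)-\Gamma(x)-\ell a|.
\]
These are affine approximation numbers of the kind studied by Dorronsoro \cite{Do}, and they are bounded for every $C^{1,1}$ metric. Define
\[
\omega(r)=\sup_\gamma\int\beta(\gamma(t),r)\dd t,\qquad \omega_g=\limsup_{r\to0}\omega(r),
\]
where $\gamma$ runs over the unit speed geodesic segments in $\tM$.

\begin{theorem}\label{thm_main2}
Given $n$, $\Lambda$ and $0<\sigma<1$, there is $\varepsilon>0$ with the following property. Let $(M,g)$ be a simple $C^{1,1}$ manifold with a priori bound $\Lambda$ and $\omega_g<\varepsilon$. If $f\in\E_\sigma(M)$ and $If=0$, then $f=0$.
\end{theorem}

\begin{corollary}\label{cor_examples}
The conclusion of Theorem \ref{thm_main1} holds for a simple $C^{1,1}$ manifold in each of the following cases.
\begin{enumerate}
\item The second derivatives of $g$ have vanishing mean oscillation.
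\item The metric is $C^2$ outside a closed set that meets every geodesic of $\tM$ in a set of length zero, such as a finite union of strictly convex hypersurfaces.
\end{enumerate}
\end{corollary}

The ideal statement would be Theorem \ref{thm_main1} for every simple $C^{1,1}$ metric. We do not prove this. We need $\omega_g$ to be small when we linearize the flow along long geodesics (Lemma \ref{lem_noconj} and Proposition \ref{prop_long}), and we have no substitute for that step in general.

The main work is a regularity theorem for the transport equation. On $\R^{2n}$, with points $z=(x,v)$, let
\[
X=v\cdot\nabla_x+F\cdot\nabla_v,\qquad F(x,v)=-\Gamma(x)(v,v),
\]
be the geodesic vector field, and put
\[
Z_0=\{(x,v):x\in M,\ (2\Lambda)^{-1}\le|v|_g\le2\Lambda\}.
\]
For $u\in\E_\sigma(Z_0)$ we define $\dv(uX)$ by $\langle\dv(uX),\varphi\rangle=-\langle u,X\varphi\rangle$. Throughout, $\theta=(1+\sigma)/2$, so that $\sigma<\theta<1$.

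\begin{theorem}\label{thm_vertical}
Given $n$, $\Lambda$, $0<\sigma<1$ and $N\in\mathbb N$, there is $\varepsilon>0$ with the following property. Let $(M,g)$ be a simple $C^{1,1}$ manifold with a priori bound $\Lambda$ and $\omega_g<\varepsilon$. Suppose that $u\in\E_\sigma(Z_0)$, and that $G=\dv(uX)$ and all its $v$-derivatives belong to $\E_\sigma(Z_0)$. Then
\[
u\in C^N\big(\R^n_v;B^{-\theta}_{1,\infty}(\R^n_x)\big).
\]
\end{theorem}

Here is the idea. We split $u$ into pieces with frequency $\lambda$ in $x$ and frequency $\nu$ in $v$. The value of a piece at a point is the pairing of $u$ with a wave packet, and we move this packet along the geodesic through that point. The source $G$ is negligible as long as the $v$-frequency of the packet stays large. This frequency evolves like a Jacobi field, so it vanishes at most once. The packet can therefore be moved out of the support of $u$, either forward or backward in time. The flow acts on packets by a change of variables, so no derivatives are lost in $L^1$. The error made by linearizing the flow has the same order as the piece itself, and it is absorbed when $\omega_g$ is small. Pieces with $\lambda\gg\nu$ are moved only for a short time, which raises their $v$-frequency.

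If $If=0$, then $f$ gives rise to a solution $u$ as in Theorem \ref{thm_vertical}. Regularity in $v$ is then converted into regularity in $x$, until the Pestov identity applies.

Several of these ideas are borrowed. In the smooth case the first step is propagation of singularities combined with the absence of conjugate points, as used for instance in \cite{Gu}. Wave packets were used for $C^{1,1}$ metrics by Smith \cite{Sm}. The transfer of regularity from $v$ to $x$ is familiar from kinetic theory \cite{Bo}. The plan of proving regularity first and then using the Pestov identity of \cite{IK} is that of \cite{IKL,KMS}.

\subsection{Organization of article}

In Section \ref{sec_proofs} we deduce the main results from the estimates of Section \ref{sec_tech}. Appendix \ref{sec_app} collects the facts about geodesics that we use.

\section{Proofs of the main results}\label{sec_proofs}

The constants $C,c>0$ depend only on $n$, $\Lambda$ and $\sigma$, and any further dependence is shown by subscripts. The letters $\lambda,\nu,\lambda',\nu'$ denote numbers in $\{1,2,4,\dots\}$. By $O(\nu^{-\infty})$ we mean a quantity that is $O(\nu^{-k})$ for every $k$, uniformly in $\lambda$. The constants in $O(\cdot)$ may depend on $u$ and on all fixed parameters.

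Let $\zeta=(\xi,\eta)$ be dual to $(x,v)$. Fix a radial $p\in C_0^\infty(\R^n)$ with $p=1$ for $|\xi|\le1$ and $p=0$ for $|\xi|\ge2$. Put $p_1=p$ and $p_\lambda(\xi)=p(\xi/\lambda)-p(2\xi/\lambda)$ for $\lambda\ge2$. For $\lambda\ge\nu$ define
\[
q_{\lambda,\nu}(\zeta)=\begin{cases}p_\lambda(\xi)p_\nu(\eta),&\lambda>\nu,\\ p(\xi/\nu)p_\nu(\eta),&\lambda=\nu,\end{cases}
\qquad\qquad u_{\lambda,\nu}=q_{\lambda,\nu}(D)u.
\]
These symbols sum to one. Since $q_{\lambda,\nu}(D)$ maps $L^\infty$ to $C^\sigma$ with norm at most $C\lambda^\sigma$, duality gives $\|u_{\lambda,\nu}\|_{L^1}=O(\lambda^\sigma)$ for $u\in\E_\sigma(Z_0)$. Set
\[
\mu(\lambda,\nu)=\lambda^\theta\nu^{\sigma-\theta}\ge\lambda^\sigma,\qquad
m_\nu=\sup_{\lambda'\ge\nu'\ge\nu}\frac{\|u_{\lambda',\nu'}\|_{L^1}}{\mu(\lambda',\nu')}.
\]
The sequence $m_\nu$ is bounded and nonincreasing.

\begin{proof}[Proof of Theorem \ref{thm_vertical}]
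We use Propositions \ref{prop_short} and \ref{prop_long}. They involve a dyadic number $H\ge8$ and a number $c_0>0$, both depending only on $n$ and $\Lambda$. Let $N'=N+n+2$ and $\delta=\frac12H^{-2N'}$. With the constants of those propositions, choose successively $L\ge8$, $L_1\ge L$, $L_2\ge1$, $R\ge H$ and $\varepsilon\le c_0/2$ so that each of
\[
CL^{\sigma-\theta},\qquad C_L/L_1,\qquad C_{L_1}L_2^{\theta-1},\qquad C_{L_1,L_2}/R,\qquad C_{L_1,L_2}R\varepsilon
\]
is at most $\delta/3$. Suppose that $\omega_g<\varepsilon$. For large $\nu$ we have $\omega(R/\nu)<\varepsilon$ and $R/\nu\le c_0/2$. Proposition \ref{prop_short} for $\lambda\ge L_1\nu$ and Proposition \ref{prop_long} for $\lambda\le L_1\nu$ then give
\[
\|u_{\lambda,\nu}\|_{L^1}\le\mu(\lambda,\nu)\big(\delta\,m_{\nu/H^2}+O(\nu^{-\infty})\big),\qquad\lambda\ge\nu.
\]
Hence $m_\nu\le\delta m_{\nu/H^2}+O(\nu^{-\infty})$, and so
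\[
\nu^{N'}m_\nu\le\tfrac12(\nu/H^2)^{N'}m_{\nu/H^2}+O(1).
\]
It follows that $\nu^{N'}m_\nu$ is bounded, and $\|u_{\lambda,\nu}\|_{L^1}=O(\lambda^\theta\nu^{-N'})$.

For $\lambda\le\nu$ we have $p_\lambda(D_x)p_\nu(D_v)u=p_\lambda(D_x)(u_{\nu,\nu}+u_{2\nu,\nu})$. Therefore
\[
\|p_\lambda(D_x)p_\nu(D_v)u\|_{L^1}=O(\lambda^\theta\nu^{1-N'})
\]
for all $\lambda$ and $\nu$. By Bernstein's inequality in $v$, the function $p_\nu(D_v)u$ has norm $O(\nu^{n+N+1-N'})=O(\nu^{-1})$ in $C^N(\R^n_v;B^{-\theta}_{1,\infty})$. Summing over $\nu$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main2}]
Let $k_0=2n+4$, and take $\varepsilon$ from Theorem \ref{thm_vertical} with $N=(n+2)k_0+2$. Let $u$ and $G$ be given by Lemma \ref{lem_construct}. Then $u\in C^N(\R^n_v;B^{-\theta}_{1,\infty})$.

Lemma \ref{lem_gain} gains one derivative in $x$ at the cost of $k_0$ derivatives in $v$. We alternate it with the embedding $B^{1-\theta}_{p,\infty}\subset B^{-\theta}_{q,\infty}$, where $1/q=1/p-1/n$. After $n$ steps we reach $B^{-\theta}_{\infty,\infty}$. Two more applications of the lemma give
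\[
f\in B^{1-\theta}_{\infty,\infty},\qquad u\in C^2(\R^n_v;B^{2-\theta}_{\infty,\infty}).
\]
In particular $f$ is continuous, and $u$ and $\nabla_vu$ are $C^1$.

Let $w=u/|g|$. Since $\dv(|g|X)=0$, equation \eqref{eq_transport} shows that $Xw=f$ on $S\tM$. Moreover $w$ is supported over $M$, and the vertical gradient of $Xw$ on $S\tM$ vanishes. Lemma \ref{lem_pestov} gives $f=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main1} and Corollary \ref{cor_examples}]
In all these cases $\omega_g=0$ by Lemma \ref{lem_examples}, so Theorem \ref{thm_main2} applies for every $\sigma$.
\end{proof}

\section{Technical results}\label{sec_tech}

In Sections \ref{sec_packets} and \ref{sec_dyadic}, $u$ and $G$ are as in Theorem \ref{thm_vertical} and $\nu$ is large.

\subsection{Transport of wave packets}\label{sec_packets}

Let
\[
Z=\{(x,v):\dist(x,M)\le(2\Lambda)^{-1},\ (4\Lambda)^{-1}\le|v|_g\le4\Lambda\}.
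\]
This is a compact neighborhood of $Z_0$. We have
\begin{equation}\label{eq_negligible}
\|u_{\lambda,\nu}\|_{L^1(\R^{2n}\setminus Z)}+\|G_{\lambda,\nu}\|_{L^1}=\lambda^\sigma O(\nu^{-\infty}).
\end{equation}
The bound for $u$ follows by duality from the rapid decay of the kernel of $q_{\lambda,\nu}(D)$. The bound for $G$ holds because $\Delta_v^kG\in\E_\sigma(Z_0)$ for all $k$.

Multiply $F$ by a cutoff in $v$ that equals one whenever $|v|_g\le8\Lambda$, and let $\phi_t$ be the flow of the resulting globally Lipschitz vector field. The cutoff is used only to define $\phi_t$. For $z_0\in Z$, the curve $z(t)=(x(t),v(t))=\phi_t(z_0)$ is an orbit of $X$. Let $[t_-,t_+]\ni0$ be the maximal interval on which $\dist(x(t),M)\le(2\Lambda)^{-1}$. By \eqref{eq_bilip}, $t_+-t_-\le T$ for some $T=T(\Lambda)\ge1$.

We use the weights
\[
K_{\lambda,\nu}(x,v)=\lambda^n\nu^n(1+\lambda|x|+\nu|v|)^{-2n-1},\qquad K_\nu=K_{\nu,\nu},
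\]
whose $L^1$ norms do not depend on $\lambda$ or $\nu$. For $|t|\le2T$ the map $\phi_t$ is bi-Lipschitz with constant $C$. Thus for $V\ge0$,
\begin{equation}\label{eq_flow}
\|V\circ\phi_t\|_{L^1}\le C\|V\|_{L^1},\qquad K_\nu*(V\circ\phi_t)\le C\,(K_\nu*V)\circ\phi_t.
\end{equation}

Let $A(t)$ be the solution operator, with $A(0)=\mathrm{Id}$, of a linear system
\begin{equation}\label{eq_linear}
\dot a=b,\qquad \dot b=B(t)(a,b),\qquad (a,b)\in\R^{2n}.
\end{equation}
We make two choices of $B$. The \emph{free system} has $B=0$. The \emph{linearization at scale} $r\in(0,1]$ has
\[
B(t)(a,b)=-(\ell_ta)(v(t),v(t))-2\Gamma(x(t))(v(t),b),\qquad \ell_t=D(\rho_r*\Gamma)(x(t)),
\]
where $\rho_r$ is a standard mollifier supported in the ball of radius $r$. In both cases $B$ is continuous and $|B|\le C$. Hence $|A(t)^{\pm1}|\le C$ for $|t|\le T$.

For a Schwartz function $\varphi$ put
\[
\varphi_t(z)=\varphi\big(A(t)^{-1}(z-z(t))\big),\qquad E_t(z)=F(z)-F(z(t))-B(t)(z-z(t)).
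\]
The chain rule gives $(\partial_t+X)\varphi_t=E_t\cdot\nabla_v\varphi_t$. Therefore
\begin{equation}\label{eq_packet}
\frac{\mathrm d}{\mathrm dt}\langle u,\varphi_t\rangle=\langle u,E_t\cdot\nabla_v\varphi_t\rangle+\langle G,\varphi_t\rangle.
\end{equation}
If $\hat\varphi=q_{\lambda,\nu}$, then $\langle u,\varphi_0\rangle=u_{\lambda,\nu}(z_0)$. For any $\varphi$, the Fourier support of $\varphi_t$ is the image of that of $\varphi$ under $A(t)^{-\top}$.

By the \emph{vertical spectrum} of a function we mean the set of $\eta$ in the support of its partial Fourier transform in $v$. Since $E_t$ is a polynomial in $v$, the vertical spectrum of $E_t\cdot\nabla_v\varphi_t$ is contained in that of $\varphi_t$. However, this function is only Lipschitz in $x$. The next lemma estimates pairings with such functions.

Let $H\ge8$ be a dyadic number, to be fixed in Lemma \ref{lem_pointwise}. For $0<\alpha\le1$ and $\lambda\ge\nu$ define
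\[
\Sigma_{\lambda,\nu}(u,\alpha)=\sum_{\lambda'\ge\nu'\ge\nu/H}\min\{\alpha,\lambda/\lambda'\}\,K_{\lambda,\nu}*|u_{\lambda',\nu'}|.
\]
Since $0<\sigma<\theta<1$, summing geometric series and using \eqref{eq_negligible} gives
\begin{equation}\label{eq_sums}
\|\Sigma_{\lambda,\nu}(u,1)\|_{L^1}\le C\mu(\lambda,\nu)m_{\nu/H},\qquad \|\Sigma_{\lambda,\nu}(G,1)\|_{L^1}=\lambda^\sigma O(\nu^{-\infty}).
\end{equation}
For $L\ge1$, the terms with $\lambda'>L\lambda$ contribute at most $CL^{\theta-1}\mu(\lambda,\nu)m_{\nu/H}$ to the first norm.

\begin{lemma}\label{lem_test}
Let $\psi$ be a Lipschitz function with vertical spectrum in $\{2\nu/H\le|\eta|\le L\nu\}$. Suppose that for some $z_1\in\R^{2n}$ and $0<\alpha\le1$,
\[
|\psi|\le\alpha K_{\lambda,\nu}(\,\cdot-z_1),\qquad|\nabla_x\psi|\le\lambda K_{\lambda,\nu}(\,\cdot-z_1).
\]
Then $|\langle u,\psi\rangle|\le C_L\Sigma_{\lambda,\nu}(u,\alpha)(z_1)$. The same holds with $G$ in place of $u$.
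\end{lemma}

\begin{proof}
The Littlewood--Paley partial sums of $\psi$ converge in $C^\sigma$, so $\langle u,\psi\rangle=\sum\langle u_{\lambda',\nu'},\psi\rangle$. Only terms with $\nu/H\le\nu'\le2L\nu$ occur. Each term is at most $\alpha(K_{\lambda,\nu}*|u_{\lambda',\nu'}|)(z_1)$ in absolute value, which is sufficient when $\lambda'\le2L\lambda$.

If $\lambda'>2L\lambda$, then $\lambda'>\nu'$, and the $x$-frequencies of $u_{\lambda',\nu'}$ lie in an annulus of radius $\lambda'$. Thus
\[
u_{\lambda',\nu'}=\frac1{\lambda'}\dv_x(k_{\lambda'}*_xu_{\lambda',\nu'}),
\]
where $k_{\lambda'}=(\lambda')^nk(\lambda'\,\cdot)$ and $k$ is a fixed Schwartz vector field. We integrate by parts and use that $|k_{\lambda'}|*_xK_{\lambda,\nu}\le CK_{\lambda,\nu}$ for $\lambda'\ge\lambda$. This bounds the term also by $C(\lambda/\lambda')(K_{\lambda,\nu}*|u_{\lambda',\nu'}|)(z_1)$.
\end{proof}

\subsection{Estimates for the dyadic pieces}\label{sec_dyadic}

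We begin with the pieces whose $x$-frequency dominates. It is essential that the constant $C$ below does not depend on $L$.

\begin{proposition}\label{prop_short}
If $L\ge8$ and $\lambda\ge L\nu$, then
\[
\|u_{\lambda,\nu}\|_{L^1}\le\mu(\lambda,\nu)\Big[\big(CL^{\sigma-\theta}+C_L\nu/\lambda\big)m_{\nu/H}+O(\nu^{-\infty})\Big].
\]
\end{proposition}

\begin{proof}
By \eqref{eq_negligible} it suffices to estimate the norm over $Z$. Write $q_{\lambda,\nu}$ as a sum of a fixed number of terms $\hat\varphi(\xi,\eta)=\chi(\xi/\lambda,\eta/\nu)$. Here each $\chi$ is a fixed smooth function supported in $\{1/2\le|\xi|,|\eta|\le2\}$, within distance $1/100$ of a point $(\xi_*,\eta_*)$ of this set. Note that $\|\varphi\|_{L^1}\le C$.

We treat one term, using the free system. Then $A(t)(a,b)=(a+tb,b)$, and a frequency $(\xi,\eta)$ is moved to $(\xi,\eta-t\xi)$. Choose $t_*=\pm L\nu/\lambda$ so that $t_*\,\xi_*\cdot\eta_*\le0$. For $t$ between $0$ and $t_*$ we have
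\[
|\nu\eta_*-t\lambda\xi_*|\ge\frac{\nu|\eta_*|+|t|\lambda|\xi_*|}{\sqrt2}.
\]
Hence the Fourier support of $\varphi_t$ lies in the set
\begin{equation}\label{eq_shear}
\lambda/2\le|\xi|\le2\lambda,\qquad\tfrac14(\nu+|t|\lambda)\le|\eta|\le2(\nu+|t|\lambda).
\end{equation}
We integrate \eqref{eq_packet} from $0$ to $t_*$, take absolute values, and integrate over $z_0\in Z$.

Consider first the endpoint term. By \eqref{eq_shear}, $\langle u,\varphi_{t_*}\rangle$ is a sum of at most $C$ terms $\langle u_{\lambda',\nu'},\varphi_{t_*}\rangle$, with $\lambda/4\le\lambda'\le8\lambda$ and $L\nu/8\le\nu'\le8L\nu$. The matrix $A(t_*)$ has determinant one and does not depend on $z_0$. By \eqref{eq_flow}, each term satisfies
\[
\int_Z|\langle u_{\lambda',\nu'},\varphi_{t_*}\rangle|\dd z_0\le C\|\varphi\|_{L^1}\|u_{\lambda',\nu'}\|_{L^1}\le CL^{\sigma-\theta}\mu(\lambda,\nu)m_\nu.
\]

For the other terms write $z-z(t)=(a,b)$ and $P=1+\lambda|a|+\nu|b|$. In the variables $(\lambda a,\nu b)$, the map $A(t)$ is a shear of size at most $L$. Therefore
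\[
|\nabla_x^j\nabla_v^k\varphi_t|\le C_L\lambda^j\nu^kP^{-3}K_{\lambda,\nu}(a,b),\qquad j,k\le1.
\]
By \eqref{eq_E1}, $|E_t|\le C\nu^{-1}P^3$ and $|\nabla_xE_t|\le CP^2$. After division by a constant $C_L$, both $E_t\cdot\nabla_v\varphi_t$ and $\varphi_t$ satisfy the hypotheses of Lemma \ref{lem_test} with $\alpha=1$ and $z_1=z(t)$. By \eqref{eq_flow} and \eqref{eq_sums}, the right side of \eqref{eq_packet} contributes at most
\[
C_L|t_*|\,\mu(\lambda,\nu)\big(m_{\nu/H}+O(\nu^{-\infty})\big).
\]
Since $|t_*|=L\nu/\lambda\le1$, the proposition follows.
\end{proof}

For the remaining pieces we follow the geodesic until it has left $M$. Let $c_0$ be the constant of Lemma \ref{lem_noconj}.

\begin{lemma}\label{lem_pointwise}
Let $\nu\le\lambda\le L\nu$. Suppose that $r\ge1/\nu$ and $r+\omega(r)\le c_0$, and put
\[
\alpha(t)=\min\{1,\ \nu r\,\beta(x(t),r)+(\nu r)^{-1}\}.
\]
There is a function $\mathcal R\ge0$ on $\R^{2n}$ with $\|\mathcal R\|_{L^1}=O(\nu^{-\infty})$ such that
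\[
|u_{\lambda,\nu}(z_0)|\le C_L\int_{t_-}^{t_+}\Sigma_{\nu,\nu}(u,\alpha(t))(z(t))\dd t+\mathcal R(z_0).
\]
The integral is omitted when $z_0\notin Z$.
\end{lemma}

\begin{proof}
Outside $Z$ we use \eqref{eq_negligible}. Let $z_0\in Z$, and use the linearization at scale $r$. Write $q_{\lambda,\nu}$ as a sum of at most $C_L$ terms $\hat\varphi(\zeta)=\chi(\zeta/\nu)$. Here $\chi$ belongs to a finite family of smooth functions depending on $L$. It is supported within distance $c_1$ of a point $\zeta_*=(\xi_*,\eta_*)$ with $|\eta_*|\ge1/2$ and $|\zeta_*|\le4L$.

By Lemma \ref{lem_noconj}, the $\eta$-component of $A(t)^{-\top}\zeta_*$ has norm at least $c$ on one of the intervals $[t_-,0]$ and $[0,t_+]$. We take $c_1$ small in terms of $n$ and $\Lambda$. On that interval the vertical spectrum of $\varphi_t$ then lies in $\{c\nu/2\le|\eta|\le CL\nu\}$. We now fix $H$ so that $2/H\le c/2$; it depends only on $n$ and $\Lambda$.

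Integrate \eqref{eq_packet} over the chosen interval. At the endpoint $t_\pm$, the point $z(t_\pm)$ is at distance at least $(2\Lambda)^{-1}$ from the support of $u$. So $\langle u,\varphi_{t_\pm}\rangle=O(\nu^{-\infty})$, uniformly for $z_0\in Z$.

Put $d=z-z(t)$ and $P=1+\nu|d|$. Then $|\nabla^j\varphi_t|\le C_L\nu^jP^{-4}K_\nu(d)$ for $j\le2$. Using \eqref{eq_E2} for $|d|\le r$ and \eqref{eq_E1} for $|d|>r$, we get
\[
|E_t|\le C\big(r\beta(x(t),r)+r^{-1}|d|^2(1+|d|)^2\big).
\]
Together with \eqref{eq_E1} this gives $\nu|E_t|\le C\alpha(t)P^4$ and $|\nabla_xE_t|\le CP^2$. Lemma \ref{lem_test}, with $\lambda$ replaced by $\nu$, now shows that
\[
|\langle u,E_t\cdot\nabla_v\varphi_t\rangle|\le C_L\Sigma_{\nu,\nu}(u,\alpha(t))(z(t)),\qquad|\langle G,\varphi_t\rangle|\le C_L\Sigma_{\nu,\nu}(G,1)(z(t)).
\]
By \eqref{eq_flow} and \eqref{eq_sums}, the time integral of the last expression can be included in $\mathcal R$.
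\end{proof}

The factor $\alpha(t)$ is small only on average along each geodesic. To exploit this we apply the lemma twice.

\begin{proposition}\label{prop_long}
Let $L_1,L_2\ge1$, $R\ge H$ and $\nu\le\lambda\le L_1\nu$. If $r=R/\nu$ satisfies $r+\omega(r)\le c_0$, then
\[
\|u_{\lambda,\nu}\|_{L^1}\le\mu(\lambda,\nu)\Big[\Big(C_{L_1}L_2^{\theta-1}+C_{L_1,L_2}\big(R\,\omega(r)+R^{-1}\big)\Big)m_{\nu/H^2}+O(\nu^{-\infty})\Big].
\]
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem_pointwise} with $L=L_1$. By \eqref{eq_flow} and the statement following \eqref{eq_sums}, the terms of $\Sigma_{\nu,\nu}$ with $\lambda'>L_2\nu$ contribute at most $C_{L_1}L_2^{\theta-1}\nu^\sigma m_{\nu/H}$ to the $L^1$ norm. There are at most $C_{L_2}$ other terms. Each of them is bounded by $C_{L_1}$ times
\[
\mathcal J(z_0)=\int_{t_-}^{t_+}\alpha(t)\,(K_\nu*|u_{\lambda',\nu'}|)(z(t))\dd t,\qquad \nu/H\le\nu'\le\lambda'\le L_2\nu.
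\]

Since $\nu'r\ge R/H\ge1$, Lemma \ref{lem_pointwise} applies to $u_{\lambda',\nu'}$ with the same $r$ and with $L=HL_2$. In this second application we replace $\alpha$ by $1$. By \eqref{eq_sums} we obtain, on all of $\R^{2n}$,
\[
|u_{\lambda',\nu'}|\le\int_{-T}^TV\circ\phi_s\dd s+\mathcal R,\qquad V\ge0,\qquad\|V\|_{L^1}\le C_{L_2}\nu^\sigma m_{\nu/H^2}.
\]
Convolving with $K_\nu$ and using \eqref{eq_flow}, we find for $|t|\le T$ that
\[
(K_\nu*|u_{\lambda',\nu'}|)(z(t))\le C\int_{-2T}^{2T}(K_\nu*V)(z(s))\dd s+(K_\nu*\mathcal R)(z(t)).
\]
The first term on the right does not depend on $t$. The geodesic $x(t)$, $t_-\le t\le t_+$, lies in $\tM$ and has speed at least $(4\Lambda)^{-1}$. Hence
\[
\int_{t_-}^{t_+}\alpha(t)\dd t\le C\big(R\,\omega(r)+R^{-1}\big).
\]
Integrating over $z_0$ gives
\[
\|\mathcal J\|_{L^1(Z)}\le C_{L_2}\big(R\,\omega(r)+R^{-1}\big)\nu^\sigma m_{\nu/H^2}+O(\nu^{-\infty}).
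\]
As $\nu^\sigma\le\mu(\lambda,\nu)$, this completes the proof.
\end{proof}

\subsection{The transport equation and regularity in the base}

Fix $\chi\in C_0^\infty\big(((2\Lambda)^{-1},2\Lambda)\big)$ with $\chi=1$ on $[\Lambda^{-1},\Lambda]$.

\begin{lemma}\label{lem_construct}
Let $f\in\E_\sigma(M)$ satisfy $If=0$. There is $u\in\E_\sigma(Z_0)$ with
\begin{equation}\label{eq_transport}
\dv(uX)=G,\qquad G(x,v)=\chi(|v|_g)\,|g(x)|\,f(x).
\end{equation}
Moreover, $G$ and all its $v$-derivatives belong to $\E_\sigma(Z_0)$.
\end{lemma}

\begin{proof}
The claim about $G$ holds because all $v$-derivatives of $\chi(|v|_g)|g|$ are Lipschitz. For a Lipschitz function $\psi$ with compact support in $\tM^{\mathrm{int}}\times\R^n$, define
\[
h_\psi(z)=\int_0^{\tilde\tau(z)}\psi(\phi_tz)\dd t,\qquad\langle u,\psi\rangle=\langle G,h_\psi\rangle,
\]
where $z$ is near $Z_0$ and $\tilde\tau$ is the exit time from $\tM$. By strict convexity the exit is transversal, so $\tilde\tau$ is Lipschitz near $Z_0$. Hence $h_\psi$ is Lipschitz there, and its $C^\sigma$ norm is bounded by a multiple of $\|\psi\|_{C^\sigma}$. For smooth $\psi$ we have $h_{X\psi}=-\psi$, which gives \eqref{eq_transport} over $\tM^{\mathrm{int}}$.

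It remains to find the support of $u$. If $\psi$ vanishes near $Z_0$, then $h_\psi$ is constant along geodesics near $Z_0$. The function
\[
h(x,v)=\int_0^\infty h_\psi(x,sv)\chi(s)s^{n-1}\dd s,\qquad|v|_g=1,
\]
is then admissible in \eqref{eq_kernel}. Polar coordinates in $T_xM$ show that $\langle G,h_\psi\rangle$ equals the left side of \eqref{eq_kernel}, which is zero. So $u$ is supported in $Z_0$, and we extend it by zero.
\end{proof}

\begin{lemma}\label{lem_gain}
Let $f$ and $u$ be as in Lemma \ref{lem_construct}. Let $|s|<1$, $1\le p\le\infty$, $k\ge0$ and $k_0=2n+4$. If $u\in C^{k+k_0}(\R^n_v;B^s_{p,\infty})$, then $f\in B^s_{p,\infty}$ and $u\in C^k(\R^n_v;B^{s+1}_{p,\infty})$.
\end{lemma}

\begin{proof}
We use two standard facts \cite{Tr}. First, bounded Lipschitz functions are multipliers on $B^s_{p,\infty}$ for $|s|<1$. Second, let $m$ be smooth away from the origin and homogeneous of degree $-j$. Then $(1-p_1(D))m(D)$ maps $B^s_{p,\infty}$ to $B^{s+j}_{p,\infty}$, with norm controlled by $\|m\|_{C^{n+1}(S^{n-1})}$. We may ignore low frequencies in $x$, since $f$ and $u$ have compact support.

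Put $Y=\dv_v(Fu)$. It has compact support and lies in $C^{k+k_0-1}(\R^n_v;B^s_{p,\infty})$. Thus
\begin{equation}\label{eq_planewaves}
Y(x,v)=\int e^{iv\cdot\eta}Y_\eta(x)\dd\eta,\qquad\|Y_\eta\|_{B^s_{p,\infty}}=O(\langle\eta\rangle^{1-k-k_0}).
\end{equation}
Taking the Fourier transform of \eqref{eq_transport} in $x$, we obtain
\begin{equation}\label{eq_fourier}
i(v\cdot\xi)\,\hat u(\xi,v)=\hat G(\xi,v)-\hat Y(\xi,v).
\end{equation}
All three transforms are continuous in $(\xi,v)$, so the right side vanishes when $v\cdot\xi=0$.

For $|v|=1$ we have $G=|g|f$. Hence $\widehat{|g|f}(\xi)$ is the average of $\hat Y(\xi,v)$ over $v\in S^{n-1}\cap\xi^\perp$. The average of $e^{iv\cdot\eta}$ over this set is a smooth function of $\xi\ne0$, homogeneous of degree zero, with $C^{n+1}$ norm $O(\langle\eta\rangle^{n+1})$ on the sphere. By \eqref{eq_planewaves}, $|g|f\in B^s_{p,\infty}$, and so $f\in B^s_{p,\infty}$.

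It follows that $S=G-Y$ also has a representation as in \eqref{eq_planewaves}. Write $\xi'=\xi/|\xi|$. Since $\hat S$ vanishes for $v\cdot\xi=0$, equation \eqref{eq_fourier} gives
\begin{align*}
\hat u(\xi,v)&=-\frac{i}{|\xi|}\int_0^1\xi'\cdot(\nabla_v\hat S)\big(\xi,v-t(v\cdot\xi')\xi'\big)\dd t\\
&=\int\!\!\int_0^1\frac{\xi'\cdot\eta}{|\xi|}\,e^{i\eta\cdot(v-t(v\cdot\xi')\xi')}\hat S_\eta(\xi)\dd t\dd\eta.
\end{align*}
The multipliers here are homogeneous of degree $-1$ in $\xi$. For $v$ in a bounded set, their $v$-derivatives of order at most $k$ have $C^{n+1}$ norm $O(\langle\eta\rangle^{k+n+2})$ on the sphere. Since $n+3-k_0<-n$, the integral converges in $C^k(\R^n_v;B^{s+1}_{p,\infty})$ locally in $v$.
\end{proof}

\appendix

\section{Properties of geodesics}\label{sec_app}

We keep the notation of Section \ref{sec_packets}, with $z_0\in Z$.

\begin{lemma}
Put $d=z-z(t)$. For both choices of $B$,
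\begin{equation}\label{eq_E1}
|E_t(z)|\le C|d|(1+|d|)^2,\qquad|\nabla_xE_t(z)|\le C(1+|d|)^2.
\end{equation}
For the linearization at scale $r$ and $|d|\le r$,
\begin{equation}\label{eq_E2}
|E_t(z)|\le C\big(r\beta(x(t),r)+|d|^2\big).
\end{equation}
\end{lemma}

\begin{proof}
With $d=(a,b)$ we have
\begin{align*}
F(z)-F(z(t))={}&-\big[\Gamma(x(t)+a)-\Gamma(x(t))\big](v(t)+b,v(t)+b)\\
&-2\Gamma(x(t))(v(t),b)-\Gamma(x(t))(b,b).
\end{align*}
Since $\Gamma$ is bounded and Lipschitz and $|v(t)|\le C$, this proves \eqref{eq_E1}. For the linearization at scale $r$ and $|d|\le r$, it also gives
\[
E_t(z)=-\big[\Gamma(x(t)+a)-\Gamma(x(t))-\ell_ta\big](v(t),v(t))+O(|d|^2).
\]
Let $\ell$ attain the infimum in the definition of $\beta(x(t),r)$, and put $e(a)=\Gamma(x(t)+a)-\Gamma(x(t))-\ell a$. Then $\ell_t-\ell=D(\rho_r*e)(0)$, so $|\ell_t-\ell|\le C\beta(x(t),r)$. This implies \eqref{eq_E2}.
\end{proof}

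The next lemma expresses the absence of conjugate points in the form that we need.

\begin{lemma}\label{lem_noconj}
There are $c_0,c>0$, depending only on $n$ and $\Lambda$, with the following property. Suppose that $r+\omega(r)\le c_0$, and let $A(t)$ be given by the linearization at scale $r$. For any $\zeta\in\R^{2n}$, write $A(t)^{-\top}\zeta=(\xi(t),\eta(t))$. Then $|\eta(t)|\ge c|\eta(0)|$ holds on at least one of the intervals $[t_-,0]$ and $[0,t_+]$.
\end{lemma}

\begin{proof}
Let $J(t,s)$ be the upper right $n\times n$ block of $A(t)A(s)^{-1}$. We first show that
\begin{equation}\label{eq_J}
|J(t,s)b|\ge c|t-s|,\qquad |b|=1,\quad s,t\in[t_-,t_+].
\end{equation}
By \eqref{eq_linear}, $|J(t,s)-(t-s)\mathrm{Id}|\le C|t-s|^2$. So \eqref{eq_J} holds when $|t-s|\le c_2$, for some $c_2=c_2(n,\Lambda)>0$.

For general $s$ and $t$, let $z^*=(x^*,v^*)$ be the orbit of $X$ with $z^*(s)=z(s)+(0,hb)$, where $h=c_3r$. If $c_3$ is small, then $|z^*-z|\le r$ on $[t_-,t_+]$. Taking $c_0\le(2\Lambda)^{-1}$ ensures that $x^*$ stays in $\tM$ on this interval. The difference $z^*-z$ solves \eqref{eq_linear} with the source $(0,E_t(z^*(t)))$. Duhamel's formula and \eqref{eq_E2} give
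\begin{equation}\label{eq_duhamel}
|x^*(t)-x(t)-hJ(t,s)b|\le C\int_{t_-}^{t_+}|E_{t'}(z^*(t'))|\dd t'\le Cr(\omega(r)+r).
\end{equation}
On the other hand, \eqref{eq_bilip} at the point $x(s)$ shows that $|x^*(t)-x(t)|\ge\Lambda^{-1}h|t-s|$. Hence
\[
|J(t,s)b|\ge\Lambda^{-1}|t-s|-C(\omega(r)+r).
\]
If $c_0$ is small, this proves \eqref{eq_J} for $|t-s|\ge c_2$.

The transpose of $A(t)A(s)^{-1}$ maps $(\xi(t),\eta(t))$ to $(\xi(s),\eta(s))$. Therefore
\[
|\eta(s)-J(t,s)^\top\xi(t)|\le C|\eta(t)|.
\]
Since \eqref{eq_J} also holds for $J^\top$, we get $|t-s||\xi(t)|\le C(|\eta(s)|+|\eta(t)|)$. For $t\le0\le s$ it follows that
\[
|\eta(0)|\le C|t||\xi(t)|+C|\eta(t)|\le C(|\eta(s)|+|\eta(t)|).
\]
Now take the infimum over $t\in[t_-,0]$ and $s\in[0,t_+]$.
\end{proof}

The Pestov identity for $C^{1,1}$ metrics is due to \cite{IK}. We include a proof of the inequality that we need, because simplicity is defined differently there. Below, $\vg$ is the vertical gradient and the norms are those of $L^2(S\tM)$.

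\begin{lemma}\label{lem_pestov}
Let $w$ be a function on $S\tM$ that is compactly supported over $\tM^{\mathrm{int}}$. If $w$ and $\vg w$ are $C^1$, then $(n-1)\|Xw\|^2\le\|\vg Xw\|^2$.
\end{lemma}

\begin{proof}
For smooth $g$ and $w$ one has the Pestov identity \cite[Proposition 2.2]{PSU15}
\[
\|\vg Xw\|^2=\|X\vg w\|^2-(R\vg w,\vg w)+(n-1)\|Xw\|^2,
\]
where $RW=R(W,v)v$. Identify $S\tM$ with $\tM\times S^{n-1}$ through $v=g(x)^{-1/2}e$. The identity then involves only first derivatives of $w$ and $\nabla_ew$. Its coefficients depend continuously on $g$ and $\nabla g$, except for $R$, which also depends affinely on $\nabla^2g$. Mollifications of $g$ converge in $C^1$, and their second derivatives converge boundedly almost everywhere. Mollifying $g$ and then $w$, we obtain the identity under the present assumptions.

By Santal\'o's formula, it now suffices to show that along almost every geodesic of $\tM$,
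\[
\int\big(|D_tW|^2-\langle RW,W\rangle\big)\dd t\ge0
\]
for all $C^1$ normal fields $W$ that vanish near the endpoints.

By Rademacher's theorem and Santal\'o's formula, along almost every geodesic $\Gamma$ is differentiable at $x(t)$ for almost every $t$. Fix such a geodesic, and use \eqref{eq_linear} with $\ell_t=D\Gamma(x(t))$. This system is the Jacobi equation. For almost every $t$ we have $E_t(z)=o(|z-z(t)|)$, and \eqref{eq_E1} still holds. We apply the first inequality in \eqref{eq_duhamel} on a compact subsegment in $\tM^{\mathrm{int}}$ and let $h\to0$. Dominated convergence and \eqref{eq_bilip} show that $J(t,s)$ is invertible for $t\ne s$.

Choose an interior time $t_0$ before the support of $W$. In a parallel frame, let $Y$ be the matrix of normal Jacobi fields with $Y(t_0)=0$ and $\dot Y(t_0)=\mathrm{Id}$. On the support of $W$, the matrix $U=\dot YY^{-1}$ is symmetric and Lipschitz, and $\dot U+U^2+R=0$ almost everywhere. The integral above therefore equals $\int|D_tW-UW|^2\dd t\ge0$.
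\end{proof}

\begin{lemma}\label{lem_examples}
A $C^2$ manifold that is simple in the sense of \cite{KMS} is simple in the sense of Definition \ref{def_simple}. Moreover, $\omega_g=0$ if $g\in C^2$, and in both cases of Corollary \ref{cor_examples}.
\end{lemma}

\begin{proof}
In \cite{KMS} the maps $\exp_x$ are required to be diffeomorphisms onto $M$, and likewise for $\tM$. Then every geodesic leaves $M$, and by compactness it does so within a uniform time. So the set $\{(x,v):x\in M,\ v\in D_x(M)\}$ is compact, and $(x,v)\mapsto\exp_xv$ is $C^1$ near it. This gives the upper Lipschitz bound.

If the lower bound failed, there would be sequences $x_j\to x$, $v_j\to v$ and $w_j\to w$ with
\[
|\exp_{x_j}v_j-\exp_{x_j}w_j|=o(|v_j-w_j|).
\]
Injectivity of $\exp_x$ gives $v=w$. Any limit of $(v_j-w_j)/|v_j-w_j|$ then lies in the kernel of $D\exp_x|_v$, which is a contradiction. The same argument applies to $\tM$.

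Next suppose that $\nabla^2g$ has vanishing mean oscillation, which includes the case $g\in C^2$. Then so does $D\Gamma$. If $x_j\in\tM$ and $r_j\to0$, the functions $a\mapsto(\Gamma(x_j+r_ja)-\Gamma(x_j))/r_j$ are uniformly Lipschitz on the unit ball. Every uniform limit of a subsequence has constant derivative, so it is linear. Thus $\beta(x,r)\to0$ uniformly on $\tM$, and $\omega_g=0$.

Finally, suppose that $g$ is $C^2$ outside a closed set $\mathcal S$ as in Corollary \ref{cor_examples}(2). For $z\in S\tM$, let $T_\delta(z)$ be the time that the geodesic starting at $z$ spends in $\{\dist(\cdot,\mathcal S)\le\delta\}$ before it leaves $\tM$. The functions $T_\delta$ are upper semicontinuous, and they decrease to zero pointwise as $\delta\to0$. By Dini's theorem the convergence is uniform. We have $\beta\le C$ everywhere, and $\beta(x,r)\to0$ uniformly for $x\in\tM$ with $\dist(x,\mathcal S)\ge\delta$. Hence $\omega_g\le C\sup T_\delta$ for every $\delta>0$, and so $\omega_g=0$.
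\end{proof}

\end{document}
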